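\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{lem}[equation]{Lemma}
\newtheorem*{main*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\CaP}{\mathrm{Ca}\mathbb{P}^2}
\newcommand{\gK}{\mathsf{K}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\gC}{\mathsf{C}}
\newcommand{\gS}{\mathsf{S}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\gG}{\mathsf{G}}
\newcommand{\gF}{\mathsf{F}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\Lk}{\mathfrak{k}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lp}{\mathfrak{p}}
\newcommand{\Lq}{\mathfrak{q}}
\newcommand{\Lm}{\mathfrak{m}}
\newcommand{\Ln}{\mathfrak{n}}
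\newcommand{\Ll}{\mathfrak{l}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\Lt}{\mathfrak{t}}
\newcommand{\Lz}{\mathfrak{z}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lu}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\symp}{\mathfrak{sp}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\title[Positively curved homogeneous spaces]{A short proof of the classification of positively curved homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Simply connected homogeneous spaces of positive sectional curvature were classified by Berger \cite{Be} for normal homogeneous metrics, by Wallach \cite{Wa} in even dimensions, and by B\'erard Bergery \cite{BB} in odd dimensions, where the examples of Aloff and Wallach \cite{AW} appear. One normal homogeneous space was added later by Wilking \cite{Wi}. After Xu and Wolf \cite{XW} found that the argument in \cite{BB} is incomplete for $\SO(5)/\SO(2)$, Wilking and Ziller \cite{WZ} gave a new proof of the entire result. Theirs is an induction over fixed point sets of involutions, which visits the simple Lie groups one at a time, once for each parity of the dimension. In this note we give a direct proof, in which one lemma on root systems serves both parities. The statement is that of \cite{WZ}.

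\begin{main*}
Let $M$ be a simply connected Riemannian manifold of positive sectional curvature, and let $\bar\gK$ be a compact connected Lie group of isometries of $M$ which is transitive, with isotropy group $\bar\gH$. Then $(\bar\gK,\bar\gH)\cong(\gK/\gC,\gH/\gC)$ for some row of Table A or Table B.
\end{main*}

\begin{table}[!ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\gK$ & $\gH$ & $\gK/\gH$ & $\gC$ & Section\\
\hline\hline
$\SU(3)$ & $\gT^2$ & $W^6$ & $\Z_3$ & \ref{even}\\
$\Sp(3)$ & $\Sp(1)^3$ & $W^{12}$ & $\Z_2$ & \ref{even}\\
$\gF_4$ & $\Spin(8)$ & $W^{24}$ & $\{e\}$ & \ref{even}\\
$\SU(3)$ & $\gS^1_{p,q}$ & $W^7_{p,q}$ & $\Z_{\gcd(3,p-q)}$ & \ref{none}\\
$\U(3)$ & $\gT^2_{p,q}$ & $W^7_{p,q}$ & $\Z_{p+2q}$ & \ref{none}\\
$\Sp(2)$ & $\Sp(1)_{max}$ & $B^7$ & $\Z_2$ & \ref{mixed}\\
$\SU(5)$ & $\Sp(2)\cdot\gS^1$ & $B^{13}$ & $\Z_5$ & \ref{equal}\\
$\SU(3)\times\SO(3)$ & $\U(2)$ & $W^7_{1,1}$ & $\Z_3$ & \ref{equal}\\
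\hline
\end{tabular}

\smallskip
Table A: The flag manifolds, the Aloff--Wallach spaces and the Berger spaces.
\end{table}

\begin{table}[!ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\gK$ & $\gH$ & $\gK/\gH$ & $\gC$ & Section\\
\hline\hline
$\SO(n+1)$ & $\SO(n)$ & $\Sph^n$ & $\{e\}$ & \ref{even}, \ref{equal}\\
$\gG_2$ & $\SU(3)$ & $\Sph^6$ & $\{e\}$ & \ref{even}\\
$\SU(n+1)$ & $\U(n)$ & $\CP^n$ & $\Z_{n+1}$ & \ref{even}\\
$\Sp(n+1)$ & $\Sp(n)\U(1)$ & $\CP^{2n+1}$ & $\Z_2$ & \ref{even}\\
$\Sp(n+1)$ & $\Sp(n)\Sp(1)$ & $\HP^n$ & $\Z_2$ & \ref{even}\\
$\gF_4$ & $\Spin(9)$ & $\CaP$ & $\{e\}$ & \ref{even}\\
$\SU(n+1)$ & $\SU(n)$ & $\Sph^{2n+1}$ & $\{e\}$ & \ref{none}\\
$\U(n+1)$ & $\U(n)$ & $\Sph^{2n+1}$ & $\{e\}$ & \ref{none}\\
$\Sp(n+1)$ & $\Sp(n)$ & $\Sph^{4n+3}$ & $\{e\}$ & \ref{none}\\
$\Sp(n+1)\times\U(1)$ & $\Sp(n)\Delta\U(1)$ & $\Sph^{4n+3}$ & $\Delta\Z_2$ & \ref{none}\\
$\Spin(7)$ & $\gG_2$ & $\Sph^7$ & $\{e\}$ & \ref{mixed}\\
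$\Sp(n+1)\times\Sp(1)$ & $\Sp(n)\Delta\Sp(1)$ & $\Sph^{4n+3}$ & $\Delta\Z_2$ & \ref{equal}\\
$\Spin(9)$ & $\Spin(7)$ & $\Sph^{15}$ & $\{e\}$ & \ref{equal}\\
\hline
\end{tabular}

\smallskip
Table B: Spheres and projective spaces.
\end{table}

In each row $\gC$ is the kernel of the action, and the last column says where the pair turns up in the proof. For coprime $p\ge q\ge1$ we put $\gS^1_{p,q}=\{\diag(z^p,z^q,\bar z^{p+q})\}$ and $\gT^2_{p,q}=\{\diag(z^p\zeta,z^q,\bar z^{p+q})\}$. The subgroup $\Sp(1)_{max}$ acts irreducibly on $\C^4$, and $\Sp(2)\cdot\gS^1$ lies in $\gS(\U(4)\U(1))$. In the last row of Table A, $\U(2)\subset\SU(3)$ is embedded as the graph of the projection $\U(2)\to\SO(3)$.

The idea is the following. Let $P$ be the set of roots of $\gK$ whose root planes are orthogonal to the Lie algebra of $\gH$. In even dimensions no two roots of $P$ are strongly orthogonal, and this quickly leads to Wallach's list. We show that $P$ has the same property in odd dimensions. There the maximal torus of $\gH$ has a normal vector $v$ in that of $\gK$, and the roots in any plane through $v$ span a homogeneous space of rank two. Knowing these spaces gives both the property of $P$ and a description of the remaining roots. Apart from $B^7$ and $\Spin(7)/\gG_2$, the odd dimensional spaces can then be read off from the even dimensional list.

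Six cases, three in rank two and three in general, thus replace the induction of \cite{WZ}. We need neither their Block Lemma, nor the tables of symmetric spaces and equal rank subgroups, nor Synge's theorem, and $E_6$, $E_7$, $E_8$ require no separate treatment. We use one curvature formula, the standard theory of root systems, and a few small representations.

Several ingredients come from earlier work, although we prove all of them. Lemma~\ref{obs} is the criterion of \cite[Lemma 1.1]{WZ} applied to a subalgebra, and Berger's rank equality is derived from it as in that paper. The list in Lemma~\ref{list} is Wallach's. In Section~\ref{two}, the treatment of $\SO(5)/\SO(2)$, the device of making a hermitian matrix real, and the dimension count for $\gG_2$ are adapted from \cite[Section 5]{WZ}. The approach through roots goes back to \cite{Be,Wa,BB}. The version closest to ours is that of Xu and Deng \cite{XD} for Finsler metrics, continued in \cite{XZ}. They also restrict roots to the torus of $\gH$, use centralizers of subtori, and ask whether the root planes of $\gH$ are root planes of $\gK$. To our knowledge, Wallach's list is already used in parts of the odd dimensional problem in \cite{BB,XD}. What we add is Lemma~\ref{key}, valid for all $\gK$ and $\gH$ at once, and the argument of Section~\ref{odd}.

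Section~\ref{obstr} contains the geometry and Section~\ref{even} the even dimensional case. Odd dimensions occupy Sections~\ref{two}, \ref{roots} and~\ref{odd}.

\section{Obstructions to positive curvature}\label{obstr}

An effective transitive action of a connected group on a simply connected manifold is determined by the Lie algebras of the group and of an isotropy group, and the spaces in the tables are simply connected. So it suffices to identify the pair $(\Lk,\Lh)$ of Lie algebras of $\bar\gK$ and $\bar\gH$. By effectiveness $\Lh$ contains no nonzero ideal of $\Lk$. We may assume $\dim M\ge2$.

Choose an invariant inner product $Q$ on $\Lk$, to which all lengths and angles will refer, and put $\Lp=\Lh^\perp$. The metric is $Q(G\,\cdot\,,\cdot)$ for a positive definite symmetric endomorphism $G$ of $\Lp$ commuting with $\ad\Lh$. An \emph{eigenvector} will always be one of $G$. Put $B_\pm(x,y)=\frac12([x,Gy]\mp[Gx,y])$. P\"uttmann's formula \cite{Pu} states that for $x,y\in\Lp$
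\begin{align*}
\langle R(x,y)y,x\rangle={}&Q(B_-(x,y),[x,y])-\tfrac34Q(G[x,y]_\Lp,[x,y]_\Lp)\\
&+Q(B_+(x,y),G^{-1}B_+(x,y))-Q(B_+(x,x),G^{-1}B_+(y,y)).
\end{align*}
Here $B_+(x,y)\in\Lp$, because $Q([x,Gy],u)=Q(x,G[y,u])=Q([Gx,y],u)$ for $u\in\Lh$. In particular,
\begin{equation}\label{diff}
[x,y]\in\Lp\quad\text{if $x,y$ are eigenvectors with different eigenvalues.}
\end{equation}

Call a subalgebra $\Lm\subset\Lk$ \emph{adapted} if $\Lm=(\Lm\cap\Lh)\oplus(\Lm\cap\Lp)$ and $G$ preserves $\Lm\cap\Lp$. The next lemma is the only place where the curvature enters.

\begin{lem}\label{obs}
Let $\Lm$ be adapted, and let $x$ be an eigenvector for the smallest eigenvalue of $G$ on $\Lm\cap\Lp$. Then every vector of $\Lm\cap\Lp$ commuting with $x$ is a multiple of $x$. In particular:
\begin{enumerate}
\item[a)] Linearly independent eigenvectors never commute.
\item[b)] A $G$-invariant subalgebra contained in $\Lp$ has rank at most one, and hence dimension $0$, $1$ or $3$.
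\end{enumerate}
\end{lem}

\begin{proof}
Let $Gx=ax$, and suppose that $z\in\Lm\cap\Lp$ is independent of $x$ and commutes with it. Then $y=G^{-1}z$ is also independent of $x$. With $w=[x,y]$ we have $B_\pm(x,y)=\mp\frac a2w$ and $B_+(x,x)=0$. Thus $w$ lies in $\Lm\cap\Lp$, where $G\ge a$, and
\[
\langle R(x,y)y,x\rangle=\tfrac a2Q(w,w)-\tfrac34Q(Gw,w)+\tfrac{a^2}4Q(G^{-1}w,w)\le0,
\]
a contradiction. For a), let $\Lm$ be the span of two commuting eigenvectors. For b), note that $x$ lies in a Cartan subalgebra of $\Lm$.
\end{proof}

Let $\Ls$ be a Cartan subalgebra of $\Lh$. Its centralizer in $\Lk$ is $\Lk_0=\Ls\oplus\Lp_0$, where $\Lp_0\subset\Lp$ is a $G$-invariant subalgebra. By b), $\Lk$ has a Cartan subalgebra of the form
\[
\Lt=\Ls\qquad\text{or}\qquad\Lt=\Ls\oplus\R v\quad\text{with }0\ne v\in\Lp_0 .
\]
Root planes are two dimensional, so the first case occurs if $\dim M$ is even and the second if it is odd.

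Let $\Delta\subset\Lt$ be the root system of $\Lk$, and let $V_\alpha=V_{-\alpha}\subset\Lk$ be the real root plane of $\alpha$. We write $\langle\gamma,\alpha^\vee\rangle=2Q(\gamma,\alpha)/Q(\alpha,\alpha)$, and $\bar\alpha$ for the projection of $\alpha$ to $\Ls$. For $0\ne\lambda\in\Ls$ let $\Lk_\lambda$ be the sum of the $V_\alpha$ with $\bar\alpha=\pm\lambda$. These are isotypic components of $\Ls$, so they split along $\Lh\oplus\Lp$ and $G$ preserves $\Lk_\lambda\cap\Lp$. If $\Lk_\lambda$ is a single root plane contained in $\Lp$, then $G$ is scalar on it.

Roots $\alpha\ne\pm\beta$ are \emph{strongly orthogonal} if neither $\alpha+\beta$ nor $\alpha-\beta$ is a root. They are then orthogonal, and $[V_\alpha,V_\beta]=0$. Finally, put
\[
P=\{\alpha\in\Delta\mid V_\alpha\subset\Lp\},\qquad\Sigma=\Delta\setminus P .
\]

\section{The even dimensional case}\label{even}

A subset $\Sigma=-\Sigma$ of a root system $\Delta$ is \emph{closed} if $(\Sigma+\Sigma)\cap\Delta\subset\Sigma$. It then contains every root in the lattice that it generates \cite[VI.1.7, Proposition 23]{Bo}.

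\begin{lem}[Wallach]\label{list}
Let $\Sigma\ne\Delta$ be a closed subset of a reduced root system such that no two roots of $P=\Delta\setminus\Sigma$ are strongly orthogonal. Then $P$ lies in one irreducible component $\Delta'$, and $(\Delta',\Sigma\cap\Delta')$ is one of
\begin{gather*}
(A_n,A_{n-1}),\quad(A_2,\emptyset),\quad(C_n,C_{n-1}),\quad(C_n,C_{n-1}+C_1),\quad(C_3,3C_1),\\
(B_n,D_n),\quad(G_2,A_2),\quad(F_4,D_4),\quad(F_4,B_4).
\end{gather*}
In $(C_n,C_{n-1})$ the subsystem consists of the roots orthogonal to a long root. In the six pairs after it, the subsystem contains all long roots.
\end{lem}

\begin{proof}
Roots in different components are strongly orthogonal, so we may assume that $\Delta$ is irreducible.

Suppose first that $\Delta=A_n$, or that $\Delta=C_n$ and $\Sigma$ contains all long roots. Then $\Sigma$ is determined by the equivalence relation on indices in which $i\sim j$ if $i=j$ or $e_i-e_j\in\Sigma$. Two disjoint pairs of inequivalent indices would give strongly orthogonal roots in $P$. So either there are two classes and one is a singleton, or there are three classes and all are singletons. This gives the first, second, fourth and fifth pairs.

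If $\Sigma$ contains all long roots and $\Delta$ is of another type, then $\Delta$ is $B_n$, $G_2$ or $F_4$. The root lattice modulo the lattice of long roots is $\Z_2$, $\Z_3$ or $\Z_2^2$, and $\Sigma$ is the set of roots over a proper subgroup. This gives the last four pairs.

There remains the case that $\Delta\ne A_n$ and $P$ contains a long root $\theta$. Choose simple roots for which $\theta$ is the highest root. The extended Dynkin diagrams show that exactly one of them, say $\alpha_1$, is not orthogonal to $\theta$. For every root $\gamma\ne\pm\theta$, the coefficient of $\alpha_1$ in $\gamma$ is then $\langle\gamma,\theta^\vee\rangle\in\{0,\pm1\}$. Roots orthogonal to the long root $\theta$ are strongly orthogonal to it, so they lie in $\Sigma$. Any further root in $\Sigma$ would, with these, generate the root lattice. Hence $\Sigma=\Delta\cap\theta^\perp$. This set spans $\theta^\perp$ and so determines $\pm\theta$. Therefore $P$ contains no other long root, that is, all other long roots are orthogonal to $\theta$. This happens only in $C_n$, and we obtain the third pair.
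\end{proof}

Now let $\dim M$ be even. Then $\Lt=\Ls$, so each root plane lies in $\Lh$ or consists of eigenvectors. Thus $\Sigma$ is the root system of $\Lh$, and Lemma~\ref{list} applies by Lemma~\ref{obs} a). The center of $\Lk$ and the simple ideals not belonging to $\Delta'$ lie in $\Lh$, so they vanish. The nine pairs give, in order,
\[
\CP^n,\quad W^6,\quad\CP^{2n-1},\quad\HP^{n-1},\quad W^{12},\quad\Sph^{2n},\quad\Sph^6,\quad W^{24},\quad\CaP,
\]
with the groups shown in the tables. This proves the theorem in even dimensions.

\section{Subalgebras of rank two}\label{two}

\begin{lem}\label{rank2}
Let $\Lm$ be a nonabelian adapted subalgebra of rank two such that $\Lm\cap\Lh$ has rank one. Take roots with respect to any Cartan subalgebra of $\Lm$ which meets $\Lh$ nontrivially. Then one of the following holds.
\begin{enumerate}
\item[(i)] $\Lm=\Lu(2)$ or $\su(3)$, and $\Lm\cap\Lh$ is a line containing no root.
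\item[(ii)] $\Lm=\Lu(2)$, $\su(2)\oplus\su(2)$, $\su(3)$ or $\symp(2)$, and $\Lm\cap\Lh=\R\alpha\oplus V_\alpha$ for a root $\alpha$, which is long if $\Lm=\symp(2)$.
\item[(iii)] $\Lm=\su(2)\oplus\su(2)$, and $\Lm\cap\Lh$ is diagonal.
\item[(iv)] $\Lm=\symp(2)$, and $\Lm\cap\Lh=\symp(1)_{max}$.
\end{enumerate}
\end{lem}

\begin{proof}
We will use only \eqref{diff} and Lemma~\ref{obs}, and these pass to $(\Lm,\Lm\cap\Lh)$. So we may write $\Lk$ for $\Lm$ and keep the notation of Section~\ref{obstr}, allowing $\Lh$ to contain ideals.

\smallskip
\emph{Case 1: $\Lh=\R\alpha$ for a root $\alpha$.} We show that this is impossible. As $|\langle\gamma,\alpha^\vee\rangle|\le3$ for all roots, $\Lk_0\oplus\Lk_\alpha$ is the sum of $\Lt$ and the $V_\gamma$ with $\langle\gamma,\alpha^\vee\rangle$ even. It is therefore an adapted subalgebra, and $[\Lk_\alpha,\Lk_\alpha]\subset\Lk_0$. The vector $x$ of Lemma~\ref{obs} for this subalgebra can be chosen in $\Lp_0$ or in $\Lk_\alpha$. Note that $[v,V_\alpha]=0$.

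If $x\in\Lp_0$, then $x$ is conjugate to a multiple of $v$ under $\exp\Lp_0$, which preserves $\Lk_\alpha$. So $x$ commutes with a nonzero vector of $\Lk_\alpha$. If $x\in\Lk_\alpha=V_\alpha$, then $x$ commutes with $v$. If $x\in\Lk_\alpha\ne V_\alpha$, then $\alpha$ is a short root of $C_2$, so $\dim\Lk_\alpha=6$ and $\dim\Lk_0=4$. The kernel of $\ad_x\colon\Lk_\alpha\to\Lk_0$ is then at least two dimensional. Each alternative contradicts Lemma~\ref{obs}.

\smallskip
\emph{Case 2: $\Lh=\R w$ contains no root.} We must exclude the root systems $2A_1$, $C_2$ and $G_2$. In these every root is orthogonal to another one, so no root is orthogonal to $w$. Let $\alpha,\beta$ be the simple roots for the ordering defined by $w$, with $\alpha$ short in $C_2$ and $G_2$. The other positive roots form an initial part of the chain
\[
\alpha+\beta,\quad2\alpha+\beta,\quad3\alpha+\beta,\quad3\alpha+2\beta .
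\]
Hence the positive roots have distinct projections, except that possibly $\bar\alpha=\bar\beta$. So $G$ is scalar on the planes of the non-simple positive roots.

There are unit vectors $x\in V_\alpha$ and $y\in V_\beta$ spanning a $G$-invariant plane. This is clear if $\bar\alpha\ne\bar\beta$. Otherwise $\ad_w$ is a multiple of a complex structure on $V_\alpha\oplus V_\beta$, the matrix of $G$ in the complex basis $x,y$ is hermitian, and it becomes real after changing the phase of $y$.

Let $\sigma$ be a Chevalley involution, that is, an involutive automorphism of $\Lk$ equal to $-1$ on $\Lt$. It acts on each root plane as a reflection. The maximal torus rotates $V_\alpha$ and $V_\beta$ independently, so after conjugating $\sigma$ we may assume that it fixes $x$ and $y$. The fixed subalgebra of $\sigma$ is a sum of lines, one in each root plane. It lies in $\Lp$, is $G$-invariant, and has dimension $2$, $4$ or $6$. This contradicts Lemma~\ref{obs} b).

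\smallskip
\emph{Case 3: $\Lh\cong\su(2)$.} Suppose first that $\Lk\ne\Lg_2$. The representations of $\su(2)$ on $\C^3$ and $\C^4$ show that the only embeddings besides those in (ii)--(iv) are $\so(3)\subset\su(3)$ and the block $\so(3)\subset\so(5)=\symp(2)$. (In (ii) the root of $\Lh$ is a weight of multiplicity one in $\Lk$, so the description holds for any choice of $\Lt$.) For these two embeddings put $\Ln=\so(3)$ and $\Ln=\so(3)\oplus\so(2)$, respectively.

If $\Lk=\Lg_2$, let $\iota$ be an involution in the group generated by $\exp(\ad\Lh)$. Its fixed subalgebra $\Ln\cong\su(2)\oplus\su(2)$ is adapted. By Cases 1 and 2, $\Ln\cap\Lh$ is not a line, so $\Lh\subset\Ln$. Thus the group is $\SU(2)$ and $\iota$ is its central involution. Since $\iota=-1$ on $\Ln^\perp$, every $\Lh$-submodule of $\Ln^\perp$ is quaternionic.

In all three situations $(\Lk,\Ln)$ is a symmetric pair of rank two. That is, $\Lq=\Ln^\perp$ satisfies $[\Lq,\Lq]\subset\Ln$ and contains two independent commuting vectors. Moreover $\Ln\cap\Lp$ has dimension $0$, $1$, $3$, whereas the nonzero $\Lh$-submodules of $\Lq$ have dimension at least $5$, $3$, $4$, respectively. In particular $\Lq$ is $G$-invariant. By Lemma~\ref{obs} a), $G$ has two different eigenspaces $E,E'$ in $\Lq$, and $\ad_x$ is injective on $E'$ for $0\ne x\in E$. By \eqref{diff} it maps the submodule $E'$ into $\Ln\cap\Lp$, which is too small.
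\end{proof}

\section{The roots in the odd dimensional case}\label{roots}

From now on $\dim M$ is odd, so that $\Lt=\Ls\oplus\R v$. Put $\Delta_0=\Delta\cap v^\perp$. We call two independent roots $\alpha,\beta$ a \emph{linked pair} if $\alpha+\beta\in\R v$ and $\Lh$ meets $V_\alpha\oplus V_\beta$ in a plane different from $V_\alpha$ and $V_\beta$. A root is \emph{linked} if it belongs to such a pair.

\begin{lem}\label{key}
\begin{enumerate}
\item[a)] If $\gamma\in\Delta_0$, then $V_\gamma\subset\Lh$. The set $\Sigma$ consists of $\Delta_0$ and the linked roots.
\item[b)] The roots of a linked pair are either orthogonal and, up to sign, the only roots in their span, or they make an angle of $\pi/4$ in a root system $C_2$. If there is a linked pair, then $v$ is not parallel to a root.
\item[c)] No two roots of $P$ are strongly orthogonal.
\end{enumerate}
\end{lem}

\begin{proof}
A root parallel to $v$ has its plane in $\Lp_0$ and so lies in $P$. Any other root $\gamma$ spans with $v$ a plane $\Pi$, and
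\[
\Lm=\Pi\oplus\sum_{\alpha\in\Delta\cap\Pi}V_\alpha=\R\bar\gamma\oplus\Lp_0\oplus\sum_{0\ne\lambda\in\R\bar\gamma}\Lk_\lambda
\]
is a subalgebra to which Lemma~\ref{rank2} applies. In (i), all roots in $\Pi$ lie in $P$ and none lies in $\Delta_0$. In (ii), the roots $\pm\alpha$ lie in $\Delta_0$ and the others in $P$. In (iii) and (iv), no root in $\Pi$ is parallel or orthogonal to $v$. The root plane of $\Lm\cap\Lh$ then lies diagonally in the sum of the planes of the two simple roots of $\Lm$, and the other positive roots lie in $P$. (In (iv) the line $\Ls\cap\Pi$ is spanned by $(3,1)$, on which $2e_2$, $e_1-e_2$, $e_1+e_2$, $2e_1$ take the values $2,2,4,6$.) One simple root and the negative of the other form a linked pair. This proves a) and b).

For c), suppose first that $v$ is not parallel to a root. By Lemma~\ref{obs} a) it suffices to show that $G$ is scalar on $V_\gamma$ for each $\gamma\in P$. In (i) we have $\Lk_{\bar\gamma}=V_\gamma$, since the difference of two roots of $A_1$ or $A_2$ is parallel or orthogonal to a root, and $v$ is neither. In (ii) we must have $\Lm=\su(3)$, and $V_\gamma$ lies in the irreducible $G$-invariant module $\C^2$ of $\Lm\cap\Lh=\su(2)$. In (iii) no root lies in $P$, and in (iv) all of $\Lm\cap\Lp$ is irreducible.

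Now suppose that $v=\delta$ is a root. Then only (i) and (ii) occur, so $P=\Delta\setminus\Delta_0$ and $\langle\gamma,\delta^\vee\rangle\in\{0,\pm1\}$ for all roots $\gamma\ne\pm\delta$. Let $\alpha,\beta\in P$ be strongly orthogonal. They are orthogonal to each other but not to $\delta$, so neither is $\pm\delta$. We may thus assume $\langle\alpha,\delta^\vee\rangle=\langle\beta,\delta^\vee\rangle=1$. Then
\[
\Lk_{\bar\alpha}=V_\alpha\oplus V_{\alpha-\delta}\qquad\text{and}\qquad\Lk_{\bar\beta}=V_\beta\oplus V_{\beta-\delta}
\]
are $G$-invariant subspaces of $\Lp$, and they are different because $\alpha\pm\beta$ are not roots. Their bracket lies in the sum of the $V_\gamma$ with $\langle\gamma,\delta^\vee\rangle$ even and $\bar\gamma=\bar\alpha\pm\bar\beta\ne0$. These roots belong to $\Delta_0$, so $[\Lk_{\bar\alpha},\Lk_{\bar\beta}]\subset\Lh$. For eigenvectors $x\in\Lk_{\bar\alpha}$ and $y\in\Lk_{\bar\beta}$ we get $0\ne[x,y]\in\Lh$ by Lemma~\ref{obs} a), so their eigenvalues agree by \eqref{diff}. Hence $G$ is scalar on $\Lk_{\bar\alpha}\oplus\Lk_{\bar\beta}$, and $[V_\alpha,V_\beta]=0$ contradicts Lemma~\ref{obs} a).
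\end{proof}

By part a), an ideal of $\Lk$ orthogonal to $v$ lies in $\Lh$. Therefore
\begin{equation}\label{ideal}
\text{no nonzero ideal of $\Lk$ is orthogonal to $v$.}
\end{equation}

\section{The odd dimensional case}\label{odd}

If the roots of a linked pair belong to different simple ideals, then they are multiples of the components of $v$ in these ideals, so the pair is the only one up to sign. In that event we rescale $Q$ on one of the two ideals to give both roots the same length. This changes neither the root planes nor which of them are linked. Three cases remain.

\subsection{There is no linked pair}\label{none}
Here $\Sigma=\Delta_0$ is closed and $\Lh=\Ls\oplus\sum_{\gamma\in\Delta_0}V_\gamma$. Since $\dim M>1$, the set $P$ is not empty, and Lemma~\ref{list} applies. By \eqref{ideal}, $\Lk'=[\Lk,\Lk]$ is simple and the component $v'$ of $v$ in $\Lk'$ is not zero. As $\Sigma$ is orthogonal to $v'$, its rank is smaller than that of $\Delta$. This leaves $(A_n,A_{n-1})$, $(C_n,C_{n-1})$ and $(A_2,\emptyset)$. With $\Lh'=\Lh\cap\Lk'$, the pair $(\Lk',\Lh')$ is therefore that of
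\[
\SU(n+1)/\SU(n),\qquad\Sp(n)/\Sp(n-1)\qquad\text{or}\qquad\SU(3)/\gS^1 .
\]
In the last case $\Lh'$ contains no root, so the three weights of the circle on $\C^3$ are nonzero. It is thus conjugate to some $\gS^1_{p,q}$ with $p\ge q\ge1$.

The center $\Lz$ of $\Lk$ meets the hyperplane $\Ls\subset\Lt$ trivially. So either $\Lk=\Lk'$, or $\Lz$ is a line not orthogonal to $v$. In the latter case $\Lh=\Lh'\oplus\R(v'+z)$ for some generator $z$ of $\Lz$. The pair $(\Lk,\Lh)$ is then determined up to isomorphism by $(\Lk',\Lh')$, and it is the listed one with $\gK=\U(n+1)$, $\Sp(n)\times\U(1)$ or $\U(3)$.

\subsection{Some linked pair has roots of different lengths}\label{mixed}
Let $\alpha$ be the long root and $\beta$ the short one, and scale $v$ so that $v=\alpha+\beta$. By \eqref{ideal} $\Lk$ is simple, and by Lemma~\ref{rank2} it is not $\Lg_2$. So $\Delta$ is $B_n$, $C_n$ or $F_4$.

Measure lengths so that short roots have length one. By Lemma~\ref{key} b), the sum of a linked pair has squared length $2$ or $4$ if its roots have equal lengths, and $3$ or $5$ otherwise. Any two such sums are parallel vectors of the root lattice, so the ratio of their squared lengths is the square of a rational number. It must therefore be $1$. Thus every linked pair consists of a long and a short root with sum $\pm v$, and
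\begin{equation}\label{test}
\text{a root $\gamma\notin\Delta_0$ lies in $P$ unless $v+\gamma$ or $v-\gamma$ is a root of the other length.}
\end{equation}

We now use standard coordinates. If $\Delta=C_n$ with $n\ge3$, then up to the Weyl group $v=(2,1,1,0,\dots)$ or $(3,1,0,\dots)$. By \eqref{test} the strongly orthogonal roots $2e_2$ and $e_1+e_3$ lie in $P$, contrary to Lemma~\ref{key} c).

If $\Delta=B_n$, or if $\Delta=F_4\supset B_4$ and $n=4$, we may move $\beta$ to $e_1$. Then $v=(1,1,1,0,\dots)$ or $(2,1,0,\dots)$ up to order and signs. If the last coordinate of $v$ is zero, \eqref{test} puts the strongly orthogonal roots $e_1\pm e_n$ into $P$, again a contradiction.

So either $\Delta=B_2$ and $v=(2,1)$, or $\Delta=B_3$ and $v=(1,1,1)$. The first is case (iv) of Lemma~\ref{rank2} and gives $B^7$. In the second, the roots of $\Lh$ include the six roots of $\Delta_0=A_2$ and the six images of $\pm\bar\beta$ under its Weyl group. Having rank two, $\Lh$ must be $\Lg_2$. This algebra has only one nontrivial representation on $\R^7$, and we obtain $\Spin(7)/\gG_2$.

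\subsection{There are linked pairs, and each has roots of equal length}\label{equal}
By Lemma~\ref{key} b) the roots of each pair are orthogonal. Up to sign a pair can thus be written as $f_0\pm f$, where $f_0$ is a positive multiple of $v$, $f\perp v$ and $|f|=|f_0|$. Let $f_0'\pm f'$ be a different pair. The angles between $f_0+f$ and $f_0'\pm f'$ have cosines $\frac12(1\pm\cos\angle(f,f'))$. These add up to $1$ and, being cosines of angles between independent roots, belong to $\{0,\frac12,\frac{\sqrt2}2,\frac{\sqrt3}2\}$. So both equal $\frac12$. Hence $f\perp f'$, the four roots have the same length, and $f_0'=f_0$.

Consequently there are orthogonal vectors $f_0,\dots,f_{m-1}$ of equal length, $m\ge2$, such that the linked roots are the $\pm f_0\pm f_i$ with $i\ge1$. By Lemma~\ref{key} b) none of $2f_0,\dots,2f_{m-1}$ is a root. We scale $v$ so that $v=2f_0$.

We claim that $\Sigma$ is closed. Consider
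\[
\Ll=\Lt\oplus\sum_{\gamma\in\Sigma}V_\gamma=\Lh+[v,\Lh]+\R v .
\]
The second equality holds because, for a linked pair, the plane $\Lh\cap(V_\alpha\oplus V_\beta)$ is invariant under $\Ls$ but not under $v$. For $\gamma\in\Delta_0$ the plane $V_\gamma$ lies in $\Lh$ and commutes with $v$, so $[V_\gamma,\Ll]\subset\Ll$. Hence every root in $\Delta_0+\Sigma$ belongs to $\Sigma$. A sum of two linked roots which is not orthogonal to $v$ is either twice a root, or $\pm2f_0$, or, after changing signs, $\gamma=2f_0+f_i+f_j$ with $i\ne j$. The last is not a root either, since $\langle f_0-f_i,\gamma^\vee\rangle=\frac13$. This proves the claim.

The vectors $\pm f_i\pm f_j$ with $1\le i<j$ are differences of linked roots at an acute angle, and so they are roots. With the linked roots they form a system $D_m\subset\Sigma$, where $D_2=2A_1$ and $D_3=A_3$. All other roots of $\Sigma$ are orthogonal to $D_m$. Indeed, if $\gamma\in\Delta_0$ and $Q(\gamma,f_i)<0$, then $\gamma+f_0+f_i$ is a root in $\Sigma\setminus\Delta_0$. It equals some $f_0\pm f_j$, and so $\gamma\in D_m$. Thus $\Ll=\so(2m)\oplus\Ll'$, and the ideal $\Ll'$ of $\Ll$ lies in $\Lh$ by Lemma~\ref{key} a).

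Let $\so(2m)$ act on $\R^{2m}=\R^2\oplus\R^{2m-2}$ with weights $\pm f_i$, so that $v$ rotates the first summand. Then $\Lh\cap\so(2m)$ is the sum of $\so(2m-2)$ and a $(2m-2)$-dimensional submodule of $\R^2\otimes\R^{2m-2}$. This submodule is $u\otimes\R^{2m-2}$ for some $u\in\R^2$. For $m\ge3$ this holds because $\R^{2m-2}$ is absolutely irreducible, and for $m=2$ because $\Lh\cap\so(4)$ is diagonal. Hence
\[
\Ll=\so(2m)\oplus\Ll',\qquad\Lh=\so(2m-1)\oplus\Ll',
\]
where $\so(2m-1)$ is the stabilizer of $u$. In particular, $\Sigma$ and $v$ determine $\Lh$ up to conjugation by $\exp\R v$.

If $\Sigma=\Delta$, then $\Ll'$ is an ideal of $\Lk$ and vanishes, and we obtain $\SO(2m)/\SO(2m-1)$. Otherwise Lemma~\ref{list} applies. Write $v=\alpha+\beta$ for a linked pair. By \eqref{ideal}, $\Lk$ is semisimple and each component of $\Delta$ contains $\alpha$ or $\beta$. Recall also that no root of $P$ is orthogonal to $v$.

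Suppose that $\Delta$ is irreducible. Since $D_m$ is a union of components of $\Sigma$, the pair $(\Delta,\Sigma)$ is one of
\[
(A_4,A_3),\qquad(B_m,D_m),\qquad(C_3,3C_1),\qquad(F_4,D_4).
\]
In the last two, half the sum of two orthogonal long roots is a root, whereas $\frac12v$ is not. The first gives $\Lh=\symp(2)\oplus\R\subset\su(5)$, that is, $B^{13}$. In the second, $P$ consists of the short roots, so no standard coordinate of $v$ vanishes. As $v$ is a sum of two orthogonal long roots, $m=4$ and $v=(1,1,1,1)$ up to signs. Then $f_0=\frac12v$ is a weight of a half spin representation of $\so(8)\subset\so(9)$, and we obtain $\Spin(9)/\Spin(7)=\Sph^{15}$.

Finally, suppose that $\alpha$ and $\beta$ lie in different components, with $\alpha$ in the component $\Delta'$ containing $P$. Then $m=2$. The component of $\beta$ lies in $\Sigma$ and therefore equals $\{\pm\beta\}$. Furthermore $\{\pm\alpha\}$ is a component of $\Sigma\cap\Delta'$, and all roots of $\Delta'$ orthogonal to $\alpha$ lie in $\Sigma$. The only such pairs in Lemma~\ref{list} are $(A_2,A_1)$ and $(C_n,C_{n-1}+C_1)$, the latter including $(B_2,D_2)$. They give
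\[
(\SU(3)\times\SO(3))/\U(2)\qquad\text{and}\qquad(\Sp(n)\times\Sp(1))/\Sp(n-1)\Delta\Sp(1).
\]
This completes the proof of the theorem. \qed

\section*{Final Remarks}

Positivity of the curvature was used only for the planes in the proof of Lemma~\ref{obs}. These are spanned by an eigenvector $x$ and a vector $G^{-1}z$ with $[x,z]=0$. So for a suitable $Q$, every invariant metric on a compact simply connected homogeneous space outside the tables has a plane of this form with nonpositive curvature. This includes $\Sp(2)/\{\diag(z^3,z)\}$, which is excluded in \cite{WZ} by Synge's theorem and here falls under Case 2 of Lemma~\ref{rank2}.

The proof also explains why the examples in the two parities are related. In Sections~\ref{none} and~\ref{equal} the set $\Sigma$ is the root system of a subgroup $\mathsf L\supset\gH$ of maximal rank. The base of the fibration $\gK/\gH\to\gK/\mathsf L$ is a point or one of the even dimensional examples, and the fiber is a circle or is covered by $\SO(2m)/\SO(2m-1)$.

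\end{document}
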